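# Priority and bottom-k sampling with pairwise independence: sharp tails, sharp constants, and the exact order of the bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thorup (2013) showed that priority sampling with 2-independent hashing is as concentrated as fixed-threshold sampling. His theorem holds up to large constants, for queries with coefficients in [0,1], and for bounded relative errors. We remove all three restrictions. For arbitrary real coefficients, an error of $r$ standard deviations has worst-case probability $\Theta(\log r/r^2)$. This becomes $(1+o(1))/r^2$ when the effective sample size is much larger than $r^2$, however rare the queried subset is. We also make Thorup's reduction for general hash functions asymptotically lossless. Finally, we show that the worst-case bias of the bottom-$k$ frequency and Jaccard estimator under 2-independence is $\Theta(k^{-3/4}\log k)$. The previous bound was $O(k^{-1/2})$.

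## 1. Setting and previous results

Items $1,\dots,n$ have weights $w_i>0$, total weight $W$, and hash values $h_i$ uniform on $(0,1)$. As in [T13], we ignore finite precision. Unless stated otherwise, the $h_i$ are pairwise independent. The letters $C,c$ denote positive absolute constants, and $[\,\cdot\,]$ is an indicator.

Item $i$ has priority $q_i=w_i/h_i$. For $1\le k<n$, let $\tau$ be the $(k+1)$st largest priority. The priority sample [DLT07] is $S=\{i:q_i>\tau\}$. A query $\sum_i f_iw_i$ is estimated by $\sum_{i\in S}f_i\max(w_i,\tau)$.

Put $p_i(t)=\Pr[q_i>t]=\min(1,w_i/t)$ and
$$X(t)=\sum_i f_i\big([q_i>t]-p_i(t)\big),\qquad Z(t)=tX(t).$$
Then $Z(t)$ is the error of sampling with fixed threshold $t$, and $Z(\tau)$ is the error of priority sampling. Define
$$m(t)=\frac1t\sum_{w_i\le t}w_i,\qquad \mu(t)=\frac1t\sum_{w_i\le t}f_iw_i,\qquad B(t)=\sum_{w_i\le t}f_i^2w_i,\qquad \sigma(t)=\sqrt{tB(t)},$$
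and $B_\infty=\sum_i f_i^2w_i$. The *effective sample size* $m(\tau)$ does not depend on the query. For unit weights it is typically about $k$.

For fixed $t$ we have $\mathbb EZ(t)=0$ and $\mathbb EZ(t)^2\le\sigma(t)^2$, so $\Pr[|Z(t)|>r\sigma(t)]\le1/r^2$. The question is how much of this survives at the random threshold $\tau$.

**Thorup's main theorem** [T13, Theorem 5] concerns $f\in[0,1]^n$. Suppose threshold-sampling counts of mean $\lambda$ deviate by more than $r\sqrt\lambda$ with probability at most $P$, according to a suitably regular tail bound. Then
$$\Pr\big[\,|Z(\tau)|>6\sqrt3\,r\,\tau\sqrt{\mu(\tau)}\ \text{ and }\ \mu(\tau)\ge27r^2\,\big]\le6P.\tag{1}$$
For pairwise independence, after rescaling $r$, this reads
$$\Pr\big[\,|Z(\tau)|>r\,\tau\sqrt{\mu(\tau)}\ \text{ and }\ \mu(\tau)\ge r^2/4\,\big]\le648/r^2.\tag{2}$$
For larger errors, his Theorem 6 multiplies the error by a further factor $\lceil\log_2(t_{\max}/\tau)\rceil$, where $t_{\max}$ is an upper quantile of $\tau$.

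For unit weights, $S$ is the bottom-$k$ sample. The frequency $\varphi=|Y|/n$ of a subset $Y$ is estimated by $\hat\varphi=|Y\cap S|/k$. Jaccard similarity is the case of an intersection inside a union. Thorup proved $\mathbb E|\hat\varphi-\varphi|=O(\sqrt{\varphi(1-\varphi)/k})$, which is also his bound on the bias. This improved on a result for 8-independent hashing [FPS12].

To my knowledge, these are still the best bounds under pairwise independence. Sharper results use much more randomness:

- With full independence and $k\ge2$, the estimator is unbiased with variance at most $WB_\infty/(k-1)$ [DLT07, S06, DFMSZ23]. See [R97, Ti17] for asymptotic theory.
- Tornado tabulation gives nearly fully random behaviour, using tables of size $\Omega(k)$ [ABHKT24].
- Making the whole bottom-$k$ sample uniform within a factor $1\pm\delta$ takes $\Theta(k+\log(1/\delta))$-wise independence [CHLW26].

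## 2. New results

Write $\mathcal E=|Z(\tau)|/\sigma(\tau)$, with $0/0=0$. Note that $\sigma(t)=0$ forces $Z(t)=0$.

**Theorem 1.** For all weights, all $k$, and all $f\in\mathbb R^n$:

(a) For all $r\ge2$,
$$\Pr[\mathcal E>r]\le C\log r/r^2.$$
In particular, $\mathbb E\,\mathcal E^p=O_p(1)$ for $0<p<2$, and $\mathbb E|Z(\tau)|\le C\sqrt{WB_\infty/k}$.

(b) For all $r>0$ and $K\ge r^2/4$,
$$\Pr[\mathcal E>r\ \text{ and }\ m(\tau)\ge K]\le\frac{\min\{142,\ 1+C(r^2/K)^{1/6}\}}{r^2}.$$

For $f\in[0,1]^n$ we have $\sigma(t)\le t\sqrt{\mu(t)}$ and $m(t)\ge\mu(t)$, and both gaps can be arbitrarily large. So (b) strengthens (2) in the error scale, the side condition, the constant and the class of queries. Part (a) has no side condition.

The next theorem treats general hash functions and does not assume pairwise independence.

**Theorem 2.** Fix $r>0$ and $P\in(0,1)$. Suppose that every sum $A=\sum_ic_i[h_i\in I_i]$, with $c_i\in[0,1]$ and intervals $I_i$, satisfies
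$$\Pr\big[|A-\mathbb EA|>x\sqrt\lambda\,\big]\le Pr^2/x^2\quad\text{whenever }\lambda\ge\mathbb EA\text{ and }r\le x\le\sqrt\lambda.\tag{H}$$
Let $f\in[0,1]^n$, $0<\varepsilon\le1$ and $K=Cr^2\varepsilon^{-10}$. Then
$$\Pr\Big[|Z(\tau)|>(1+\varepsilon)\,r\,\tau\sqrt{\max(\mu(\tau),K)}\ \text{ and }\ m(\tau)\ge K\Big]\le(1+\varepsilon)P.$$

Thus, for large samples, both constants $6\sqrt3$ and $6$ in (1) become $1+\varepsilon$. Hypothesis (H) allows arbitrary intervals, whereas Thorup states his for initial segments. It holds in all three of his examples:

- pairwise independence, with $P=1/r^2$;
- 4-independence, with $P=4/r^4$;
- full independence, with $P=2e^{-r^2/3}$ and $r^2\ge3$.

For the bias, define $t^*$ by $\sum_ip_i(t^*)=k$, and put $v^*=\sum_ip_i(t^*)(1-p_i(t^*))$. If no weight exceeds $W/(2k)$, then $t^*=W/k$ and $v^*\ge k/2$.

**Theorem 3.**

(a) If $v^*\ge2$, then for all $f\in\mathbb R^n$,
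$$|\mathbb EZ(\tau)|\le\mathbb E|Z(\tau)-Z(t^*)|\le C\sqrt{t^*B_\infty}\;(v^*)^{-1/4}\log v^*.$$

(b) For bottom-$k$ sampling with $k\ge2$ and any $Y$, writing $\gamma=\varphi(1-\varphi)$,
$$|\mathbb E\hat\varphi-\varphi|\le C\sqrt\gamma\,k^{-3/4}\log k,\qquad \mathbb E|\hat\varphi-\varphi|\le\sqrt{\gamma/k}\,\big(1+Ck^{-1/4}\log k\big).$$

**Theorem 4 (tightness).** With unit weights, each inequality below holds for some pairwise independent hash function.

(a) For fixed $r>1$, $f\equiv1$, $n=k^2$ and $k\to\infty$:
$$\Pr[\mathcal E>r\text{ and }m(\tau)\ge k/2]\ge(1-o(1))/r^2.$$

(b) For each large $r$, with suitable $n$, $k$ and $f\in\{0,1\}^n$:
$$\Pr[\mathcal E>r]\ge c\log r/r^2.$$

(c) For each large $k$, with $n=2k^2$ and $\varphi=1/2$:
$$|\mathbb E\hat\varphi-\varphi|\ge ck^{-3/4}\log k,\qquad \mathbb E|\hat\varphi-\varphi|\ge\sqrt{\gamma/k}\,\big(1+ck^{-1/4}\log k\big).$$

By (b), the side condition in (2) cannot simply be deleted, whatever the constants. The lower bounds use specially constructed families, and a particular family such as multiply-shift may behave better.

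**Sources of ideas.** Confining $\tau$ between two quantiles, and the rare-subset estimate that ends Section 6, come from [T13]. Lemma 6 is the Rademacher–Menshov argument. The weighting in Proposition 7 follows the Hájek–Rényi inequality. Theorem 3 is a representation in the style of Bahadur [B66]. The harmonic pattern in Section 7.3 goes back to Menshov. Narayanan [N18] used a randomly rotated version of it, followed by a mixture that cancels correlations, to construct pairwise independent random walks.

## 3. A maximal inequality over the likely thresholds

Let $N(t)=\#\{i:q_i>t\}$ and $M(t)=\mathbb EN(t)$. Then $\tau>t$ if and only if $N(t)\ge k+1$. The priority $q_i$ has density $w_i/u^2$ on $u\ge w_i$, so
$$M(s)-M(T)=\int_s^Tm(u)\,\frac{du}u.$$
The law of $\tau$ has no atoms, since $\tau$ is one of the $q_i$.

Call $[s,T]$ an **$R$-window** if $\Pr[\tau\le s]\ge R^{-2}$ and $\Pr[\tau>T]\ge R^{-2}$. This forces $R^2\ge2$. Closed subintervals of $R$-windows are $R$-windows. For every $R\ge\sqrt2$, some $R$-window contains $\tau$ with probability exactly $1-2/R^2$.

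**Lemma 5.** Let $[s,T]$ be an $R$-window, $\beta=\sqrt{T/s}$ and $\Delta=M(s)-M(T)$. Then
$$\text{(i) }\ (1-1/\beta)\sqrt{m(s)}\le R,\qquad\text{(ii) }\ \beta\le R^2,\qquad\text{(iii) }\ (\beta^2-1)\Delta\le4\beta^2R^2.$$

*Proof.* Put $m=m(s)$, $k'=k-\#\{i:w_i>s\}$ and $N'(t)=\#\{i:w_i\le s,\ q_i>t\}$. The event $\tau\le s$ implies $N'(s)\le k'$. The event $\tau>T$ implies $N'(T)\ge k'+1$. In particular, $k'\ge0$ and $m>0$.

These two counts have means $m$ and $m/\beta^2$, and their variances are at most their means. Chebyshev's inequality gives
$$m-k'\le R\sqrt m,\qquad k'+1-m/\beta^2\le R\sqrt m/\beta.$$
Adding, and dividing by $(1+1/\beta)\sqrt m$, proves (i).

The first inequality also gives $m\le2k'+R^2\le R^2(k'+1)$. By Markov's inequality,
$$R^{-2}\le\frac{m}{\beta^2(k'+1)}\le\frac{R^2}{\beta^2},$$
which is (ii).

For (iii), we have $\operatorname{Var}N(s)\le m$. Also $\operatorname{Var}N(T)\le m+\Delta$, since an item with $w_i>s$ contributes at most $1-p_i(T)=p_i(s)-p_i(T)$. Chebyshev's inequality gives
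$$M(s)-k\le R\sqrt m,\qquad k+1-M(T)\le R\sqrt{m+\Delta}.$$
Hence $\Delta\le R(\sqrt m+\sqrt{m+\Delta})$. Equivalently, $\sqrt{m+\Delta}-\sqrt m\le R$, so $\Delta\le2R\sqrt m+R^2$. By (i), $(\beta^2-1)\sqrt m\le\beta(\beta+1)R$. Therefore
$$(\beta^2-1)\Delta\le(3\beta^2+2\beta-1)R^2\le4\beta^2R^2.\qquad∎$$

**Lemma 6.** Let $c_1,\dots,c_n$ be bounded measurable functions on an interval $I$. For subintervals $J\subseteq I$ put
$$\nu(J)=\sum_i\Big(c_i(q_i)[q_i\in J]-\mathbb E\,c_i(q_i)[q_i\in J]\Big).$$
Let $V=\sum_i\mathbb E\,c_i(q_i)^2[q_i\in I]$ and $D=\sum_i\mathbb E\,|c_i(q_i)|[q_i\in I]$. For each integer $L\ge1$ there is a random variable $\xi\ge0$ with
$$\sup_J|\nu(J)|\le\xi+2^{1-L}D,\qquad\|\xi\|_2\le(L+1)\sqrt{2V}.$$

*Proof.* Cut $I$ into $2^L$ cells that contribute equally to $D$. For $1\le l\le L$, group the cells into $2^l$ dyadic blocks, and let $\xi_l^2$ be the sum of $\nu(\text{block})^2$ over these blocks. Pairwise independence gives $\mathbb E\xi_l^2\le V$.

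Define $\nu^\pm$ like $\nu$, using the positive and negative parts $c_i^\pm$. Let $\xi_0^2$ be the sum of $\nu^+(Q)^2+\nu^-(Q)^2$ over all cells $Q$. Again $\mathbb E\xi_0^2\le V$. If $J$ lies in a cell $Q$, then
$$\nu(J)\le\sum_ic_i^+(q_i)[q_i\in Q]+\sum_i\mathbb E\,c_i^-(q_i)[q_i\in Q]=\nu^+(Q)+2^{-L}D.$$
Similarly, $-\nu(J)\le\nu^-(Q)+2^{-L}D$.

Every interval is a disjoint union of at most two blocks from each level and parts of at most two distinct cells. So $\xi=\sqrt2\sum_{l=0}^L\xi_l$ works. ∎

Inside a window, $\sigma(t)$ can jump by arbitrarily large factors arbitrarily often. This is the difficulty behind the layer decomposition in [T13]. We avoid it by normalizing each increment at the point where it occurs.

**Proposition 7.** Let $[s,T]$ be an $R$-window, $\beta=\sqrt{T/s}$, and $L\ge1$ an integer. There is a random variable $\zeta\ge0$ with
$$\sup_{t\in[s,T]}\frac{|Z(t)|}{\sigma(t)}\le\zeta+2^{2-L}\beta R,\qquad\|\zeta\|_2\le\beta+(L+1)\sqrt{2(\beta^2-1)}.$$

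*Proof.* Apply Lemma 6 on $(s,T]$ with $c_i(u)=f_i\sqrt{T/B(u)}$, taken to be $0$ when $B(u)=0$. Then
$$V\le\int_s^TTu^{-2}\,du=\beta^2-1.$$
By Cauchy–Schwarz, $\sum_{w_i\le u}|f_i|w_i\le\sqrt{B(u)\,u\,m(u)}$. Using Cauchy–Schwarz again, and then Lemma 5(iii),
$$D\le\int_s^T\frac{\sqrt T}{u}\sqrt{\frac{m(u)}u}\,du\le\sqrt{(\beta^2-1)\Delta}\le2\beta R.$$

Fix $t\in[s,T]$ with $B(t)>0$, and regard $\nu$ as a signed measure. Since $B(q_i)>0$ whenever $f_i\ne0$,
$$\sqrt{T/B(t)}\,\big(X(s)-X(t)\big)=\int_{(s,t]}\sqrt{B(u)/B(t)}\;d\nu(u)=\int_0^1\nu(J_y)\,dy,$$
where $J_y=\{u\in(s,t]:B(u)>y^2B(t)\}$. Each $J_y$ is an interval, because $B$ is nondecreasing. Hence
$$\frac{|Z(t)|}{\sigma(t)}\le\sqrt{\frac T{B(t)}}\,|X(t)|\le\beta\,\frac{|Z(s)|}{\sigma(s)}+\xi+2^{2-L}\beta R.$$
Take $\zeta=\beta|Z(s)|/\sigma(s)+\xi$, and recall that $\|Z(s)\|_2\le\sigma(s)$. ∎

## 4. Proof of Theorem 1

**(a)** Take an $r$-window that misses $\tau$ with probability $2/r^2$. By Lemma 5(ii), it splits into $O(\log r)$ subwindows with $\beta\le2$. On each of them, Proposition 7 with $L=4$ bounds the supremum by $\zeta+r/2$, where $\|\zeta\|_2\le15$. Markov's inequality for $\zeta^2$ and a union bound give the tail estimate. The moment bounds follow by integration.

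For the last claim, pairwise independence gives
$$\Pr[\tau>t]\le\frac{\mathbb E\,N(t)(N(t)-1)}{k(k+1)}\le\Big(\frac W{kt}\Big)^2.$$
So $\|\sqrt\tau\|_3\le C\sqrt{W/k}$. Apply Hölder's inequality with exponents $3/2$ and $3$ to $|Z(\tau)|\le\mathcal E\sqrt{\tau B_\infty}$.

**(b)** Let $0<\theta<1$, $R=\theta\sqrt K$ and $b=1/(1-\theta)$. We claim that, whenever $r>2^{2-L}bR$,
$$\Pr[\mathcal E>r,\ m(\tau)\ge K]\le\frac2{R^2}+\left(\frac{b+(L+1)\sqrt{2(b^2-1)}}{r-2^{2-L}bR}\right)^2.\tag{3}$$

This is trivial if $R^2<2$. Otherwise, take an $R$-window $[t_-,T]$ that misses $\tau$ with probability $2/R^2$. If $m<K$ throughout the window, we are done. If not, let $s$ be its least point with $m(s)\ge K$, which exists because $m$ is right-continuous. Lemma 5(i) gives $\sqrt{T/s}\le b$. Proposition 7 on $[s,T]$ now gives (3).

For the constant 142, it suffices to treat $K=r^2/4$. Take $\theta=1/3$ and $L=2$, so that $R=r/6$ and $b=3/2$. Then $r^2$ times the right side of (3) equals
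$$72+\Big(\tfrac43\big(\tfrac32+3\sqrt{5/2}\,\big)\Big)^2<142.$$

For the other bound, put $y=r/\sqrt K$. By the bound just proved, we may assume $y$ is below a small constant. Take $\theta=y^{4/5}$ and $L=\lceil\log_2(1/y)\rceil$, so that $R=ry^{-1/5}$. In (3):

- the first term is $2y^{2/5}/r^2$;
- the numerator is $1+O(y^{2/5}\log(1/y))$;
- the denominator is $r(1-O(y^{4/5}))$.

The total is $(1+O(y^{1/3}))/r^2$, as required. ∎

## 5. Proof of Theorem 2

By rescaling $\varepsilon$, it suffices to take $\varepsilon\le1/4$ and $K=r^2\varepsilon^{-10}$, and to obtain factors $1+O(\varepsilon)$. Put $R=r/\sqrt\varepsilon$ and $\bar\mu=\max(\mu,K)$.

Choose $t_-\le T$ with $\Pr[\tau\le t_-]=\Pr[\tau>T]=2\varepsilon P$. Let $s$ be the least point of $[t_-,T]$ with $m(s)\ge K$. If there is no such point, we are done.

**The window is short.** For every $u\in[s,T]$,
$$(1-u/T)\sqrt{m(u)}\le2R.\tag{4}$$
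This is trivial if $m(u)<R^2$. Otherwise, define $N'$ and $k'$ as in Lemma 5, with $u$ in place of $s$. By (H), each of $N'(u)$ and $N'(T)$ deviates by more than $R\sqrt{m(u)}$ with probability at most $\varepsilon P<2\varepsilon P$. So both $m(u)-k'$ and $k'+1-m(u)u/T$ are at most $R\sqrt{m(u)}$. Adding gives (4). In particular, taking $u=s$ gives $T/s\le1+\varepsilon$.

**Few priorities are expected in it.** For $t\in[s,T]$, let $A(t)=\sum_if_i[s<q_i\le t]$ and $a(t)=\mathbb EA(t)$. For $s\le u\le t$ we have $\mu(u)\le2\mu(t)$ and $\mu(u)\le m(u)$. Substituting $z=1-u/T$ and using (4),
$$a(t)=\int_s^t\mu(u)\frac{du}u\le2\int_0^\infty\min\Big(2\mu(t),\frac{4R^2}{z^2}\Big)dz\le12R\sqrt{\mu(t)}.$$

**A geometric grid.** Put $\theta=\varepsilon^{3/2}$ and $b_j=R\sqrt K(1+\theta)^j$. Let $t_0=s$. For $j\ge1$, choose $t_j\in[s,T]$ with $a(t_j)=b_j-b_0$, ending the sequence with $t_j=T$ when there is no solution.

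Apply (H) with $\lambda=b_j$ and $x=\theta\sqrt{b_j}\ge r$. We get $|A(t_j)-a(t_j)|\le\theta b_j$ for all $j$, except with probability
$$\sum_{j\ge1}\frac{Pr^2}{\theta^2b_j}=\frac{Pr^2}{\theta^3b_0}=\varepsilon P.$$
Both $A$ and $a$ are nondecreasing. So for $t\in[t_j,t_{j+1}]$,
$$|A(t)-a(t)|\le\theta b_{j+1}+\theta b_j\le3\theta\big(b_0+a(t)\big)\le39\,\varepsilon r\sqrt{\bar\mu(t)}.$$

Finally, (H) gives $|X(s)|\le r\sqrt{\bar\mu(s)}$ except with probability $P$. We also have $\bar\mu(s)\le(1+\varepsilon)\bar\mu(t)$ and $X(t)=X(s)-(A(t)-a(t))$. Hence $|X(t)|\le(1+40\varepsilon)r\sqrt{\bar\mu(t)}$ throughout $[s,T]$. The total failure probability, including the event $\tau\notin[t_-,T]$, is at most $(1+5\varepsilon)P$. ∎

## 6. Proof of Theorem 3

Fix $v\ge\max(2,v^*)$. Put
$$U=|M(\tau)-k|,\qquad G=\{U\le v/2\},\qquad I_\ell=\{t:|M(t)-k|\le\ell\}.$$
The function $p(1-p)$ is 1-Lipschitz on $[0,1]$, and all the $p_i(t)$ move in the same direction. So $\operatorname{Var}N(t)\le v+|M(t)-k|$. Apply Chebyshev's inequality at the points where $M(t)=k\pm\ell$, when they exist. This gives
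$$\Pr[U>\ell]\le2(v+\ell)/\ell^2,\qquad\text{and in particular}\quad\Pr[G^c]\le12/v.\tag{5}$$

**Lemma 8.** Suppose $\sum_if_i^2\Pr[q_i\in I_\ell]\le\kappa\ell$ for $0<\ell\le v/2$. Then
$$\mathbb E\big[|X(\tau)-X(t^*)|;\,G\big]\le C\sqrt\kappa\,v^{1/4}\log v.$$

*Proof.* For $\ell\le v/2$, apply Lemma 6 on $I_\ell$ with $c_i=f_i$ and $L=\lceil\log_2v\rceil$. Here $V\le\kappa\ell$. Since $\sum_i\Pr[q_i\in I_\ell]\le2\ell\le v$, we have $D\le\sqrt{vV}$. Thus
$$\Big\|\sup_{t\in I_\ell}|X(t)-X(t^*)|\Big\|_2\le C\sqrt{\kappa\ell}\,\log v.$$
Let $\ell_j=\min(2^j\sqrt v,\,v/2)$. Split $G$ into the events $U\le\ell_0$ and $\ell_{j-1}<U\le\ell_j$ for $j\ge1$. By (5), the $j$th event has probability $O(4^{-j})$. By Cauchy–Schwarz, it contributes $O(2^{-j/2}\sqrt\kappa\,v^{1/4}\log v)$. Sum over $j$. ∎

**Proof of (a).** The first inequality holds because $\mathbb EZ(t^*)=0$. For the second, take $v=v^*$ and put $\sigma_*=\sqrt{t^*B_\infty}$.

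If $p=p_i(t^*)<1$, then $p_i(t)=\min(1,pt^*/t)$. Consequently $|p_i(t)-p|\ge p(1-p)\min(1,|t^*/t-1|)$. Summing over items,
$$|M(t)-k|\ge v\min(1,|t^*/t-1|).$$
So $|t^*/t-1|\le\ell/v$ on $I_\ell$ for $\ell\le v/2$. Therefore Lemma 8 applies with $\kappa=2B_\infty/(vt^*)$. Moreover, on $G$ we have $\tau\le2t^*$ and $|\tau-t^*|\le2t^*U/v$.

Write
$$Z(\tau)-Z(t^*)=\tau\big(X(\tau)-X(t^*)\big)+(\tau-t^*)X(t^*).$$
On $G$, the first term contributes $O(\sigma_*v^{-1/4}\log v)$ by Lemma 8. By (5), $\mathbb E[U^2;G]=O(v\log v)$. So by Cauchy–Schwarz, the second term contributes $O(\sigma_*\sqrt{(\log v)/v})$.

On $G^c$, Cauchy–Schwarz gives $\mathbb E[|Z(t^*)|;G^c]=O(\sigma_*v^{-1/2})$. It remains to bound $\mathbb E[|Z(\tau)|;G^c]$.

Put $m^*=m(t^*)=k-\#\{i:w_i>t^*\}$, so that $m^*\ge v$. For $x\ge2$, the event $\tau>xt^*$ requires at least $m^*+1$ items of weight at most $t^*$ to have priority above $xt^*$. Their expected number is $m^*/x$. Chebyshev's inequality and the second factorial moment give
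$$\Pr[\tau>xt^*]\le\min\big(4/(xv),\,x^{-2}\big).$$
Integrating, and using (5) for $x<2$, we obtain $\mathbb E[(\tau/t^*)^{5/4};G^c]=O(v^{-3/4})$. Hölder's inequality and Theorem 1(a) then give
$$\mathbb E[|Z(\tau)|;G^c]\le\sigma_*\,\|\mathcal E\|_{5/3}\cdot O(v^{-3/10})=O(\sigma_*v^{-3/10}).\qquad∎$$

**Proof of (b).** By complementing $Y$, we may assume $0<\varphi\le1/2$, so that $\varphi\le2\gamma$. Use the signed coefficients $f_i=[i\in Y]-\varphi$. They sum to zero, so $X(\tau)=k(\hat\varphi-\varphi)$. The variable $X(t^*)$ has mean zero and variance at most $\gamma k$. Both claims therefore follow from
$$\mathbb E|X(\tau)-X(t^*)|\le C\sqrt\gamma\,k^{1/4}\log k.\tag{6}$$

Take $v=k$. Since $\Pr[q_i\in I_\ell]\le2\ell/n$, Lemma 8 applies with $\kappa=2\gamma$. This handles $G$.

On $G^c$, use $|X(\tau)-X(t^*)|\le|X(t^*)|+\varphi k+|Y\cap S|$. By (5), the first two terms contribute $O(\sqrt\gamma)$. For the third, we show that for integers $1\le y\le k$,
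$$\Pr\big[|Y\cap S|\ge y,\ G^c\big]\le C\sqrt\varphi/y.\tag{7}$$

Put $x=y/(2\sqrt\varphi)$. If $x<2k$, then $\Pr[G^c]\le24/x$, and (7) holds. If $x\ge2k$, then $|Y\cap S|\ge y$ implies one of two events.

- $M(\tau)=n/\tau>x$. By (5), this has probability at most $8/x$.
- At least $y$ keys of $Y$ hash below $x/n$. This count has mean and variance at most $\varphi x\le y/2$, so the probability is at most $4\varphi x/y^2=2\sqrt\varphi/y$.

This proves (7). Summing over $y$ gives a contribution $O(\sqrt\gamma\log k)$, which completes (6). ∎

## 7. Proof of Theorem 4

All weights are now 1, so $m(\tau)$ is $n$ times the $(k+1)$st smallest hash value. The next lemma lets us prescribe how many keys hash into given intervals, subject essentially to a covariance inequality.

Divide the keys into classes, where class $a$ has size $n_a\ge2$. Take consecutive intervals $Q_j$, called *cells*, starting at 0 and of total length $\rho\le1/2$. Put $\lambda_{aj}=n_a|Q_j|$, and let $d$ be the number of pairs $(a,j)$.

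**Lemma 9.** Let $A=(A_{aj})$ be a random vector of nonnegative integers with
$$\sum_jA_{aj}\le n_a,\qquad\mathbb EA=\lambda,\qquad\operatorname{Cov}A\preceq(1-\rho)\operatorname{diag}\lambda.$$
Suppose $2d/\min\lambda_{aj}\le\varepsilon<1$. Then some pairwise independent hash function is a mixture of the following two components.

- The *main component* has probability $1-\varepsilon$. It draws $A$ and puts exactly $A_{aj}$ keys of class $a$ in $Q_j$.
- The other component depends on the law of $A$ only through its mean and covariance.

*Proof.* In both components, each key is first assigned to a cell or to the remaining interval. Its position there is then chosen uniformly and independently. In the main component, the assignment is uniformly random subject to the counts.

Let $\Sigma$ be block diagonal, with multinomial covariance blocks $\operatorname{diag}\lambda_a-\lambda_a\lambda_a^{\mathsf T}/n_a$. By Cauchy–Schwarz, $\Sigma\succeq(1-\rho)\operatorname{diag}\lambda$. So $\Gamma=\Sigma-\operatorname{Cov}A\succeq0$.

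In the main component, two distinct keys of classes $a,a'$ land in $Q_j,Q_l$ with probability
$$\frac{\mathbb E\,A_{aj}\big(A_{a'l}-[a=a',\,j=l]\big)}{n_a(n_{a'}-[a=a'])}=|Q_j||Q_l|-H_{aj,a'l},\qquad H_{aj,a'l}=\frac{\Gamma_{aj,a'l}}{n_a(n_{a'}-[a=a'])}.$$
The matrix $H$ equals $(\Gamma_{aj,a'l}/(n_an_{a'}))$ plus positive multiples of the diagonal blocks of $\Gamma$. Hence $H\succeq0$. Also $H_{aj,aj}\le2\lambda_{aj}/n_a^2$.

For the other component, take $\chi$ uniform in $\{\pm1\}^d$ and put $z=\sqrt{(1-\varepsilon)/\varepsilon}\;H^{1/2}\chi$. Then
$$|z_{aj}|\le\sqrt{dH_{aj,aj}/\varepsilon}\le|Q_j|.$$
Given $z$, assign the keys independently, sending a key of class $a$ to $Q_j$ with probability $|Q_j|+z_{aj}$. These probabilities are nonnegative and sum to at most $2\rho\le1$. The resulting pair probabilities are $|Q_j||Q_l|+\frac{1-\varepsilon}\varepsilon H_{aj,a'l}$.

Both components have uniform marginals, and the $H$ terms cancel in the mixture. Pair probabilities involving the remaining interval are then correct by subtraction. ∎

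### 7.1 The leading constant

Use one class of $n=k^2$ keys, and let $b=\lceil r\sqrt k+k^{1/4}\rceil$. Take two cells with $\lambda_1=k+1-b$ and $\lambda_2=2b-1$. Put
$$\pi=(1-\rho)\lambda_1/b^2=(1-o(1))/r^2.$$
Let $A_2=\lambda_2$. Let $A_1=\lambda_1\pm b$ with probability $\pi/2$ each, and $A_1=\lambda_1$ otherwise. Lemma 9 applies with $\varepsilon=4/\lambda_2=o(1)$.

In the plus case, the first cell holds $k+1$ keys, so $m(\tau)\le k+1-b$. In the minus case, the two cells hold $k$ keys, so $m(\tau)\ge k+b$. In either case, for large $k$,
$$\mathcal E=\frac{|k-m(\tau)|}{\sqrt{m(\tau)}}\ge\frac{b-1}{\sqrt{k+b}}>r.$$
By (5), $\Pr[m(\tau)<k/2]\le12/k$. This proves (a).

### 7.2 The logarithm in the tail

Let $J=\lfloor(\log_2r)/10\rfloor$, $k=\lceil r^{1.3}\rceil$ and $\pi=1/(100r^2)$. Use two classes $Y,Y'$ with $|Y'|=k|Y|$ and $|Y|$ sufficiently large. Let $f$ be the indicator of $Y$.

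Take $J+1$ cells, where cell $j$ has expected count $\lambda_j=4^{J+j}$ for $Y$ and $k\lambda_j$ for $Y'$. Then $\sum_j\lambda_j=O(r^{0.4})$. Put $b_j=4\lceil r\rceil\sqrt{\lambda_j}=O(r^{1.2})$.

All counts equal their means, except as follows on disjoint events indexed by $1\le j\le J$:

- On $E_j$, of probability $\pi$, cell $j$ has $b_j$ extra keys of $Y$, and cells $1,\dots,j$ have no keys of $Y'$.
- On $E'_j$, of probability $\pi$, the counts of $Y'$ in cells $1,\dots,j$ are doubled.
- On $E''_j$, of probability $\pi b_j$, cell $j$ has one key of $Y$ fewer.

These probabilities sum to $o(1)$, and the means are correct.

Divide each count by the square root of its mean. The covariance block of $Y$ is then diagonal, with entries at most $\pi(b_j^2+b_j)/\lambda_j\le1/4$. The block of $Y'$ has trace at most $2J\pi k\sum_j\lambda_j=o(1)$. A positive semidefinite matrix whose two diagonal blocks are $\preceq I/4$ is itself $\preceq I/2$. So Lemma 9 applies with $\varepsilon=1/2$.

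On $E_j$, the first $j$ cells hold between $b_j$ and $k$ keys, all from $Y$. Cell $j+1$ holds more than $k$ keys. Therefore $|Y\cap S|\ge b_j$ and $\mu(\tau)\le\sum_{l\le j+1}\lambda_l\le6\lambda_j$. For large $r$,
$$\mathcal E=\frac{\big||Y\cap S|-\mu(\tau)\big|}{\sqrt{\mu(\tau)}}\ge\frac{b_j-6\lambda_j}{\sqrt{6\lambda_j}}>r.$$
Thus $\Pr[\mathcal E>r]\ge J\pi/2$, which proves (b).

### 7.3 The bias and the expected error

The classes are $Y$ and its complement, each of size $k^2$. The idea is to create a peak of height about $k^{1/4}\log k$ in the running excess of $Y$. We then use fluctuations in the total count to make the sample end at that peak.

Set
$$J=\lfloor k^{1/10}\rfloor,\qquad L=2J+1,\qquad\lambda=\lfloor\sqrt k/(4L)\rfloor,\qquad\lambda_0=\lfloor k/2\rfloor-L\lambda.$$
Take cells $Q_0,\dots,Q_{2L}$. The expected count per class is $\lambda_0$ in $Q_0$ and $\lambda$ in each other cell, so $\rho=O(1/k)$. Put
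$$b=\big\lfloor\sqrt{(1-\rho)\lambda_0/2}\big\rfloor=\sqrt k/2-O(1),\qquad\alpha=\lfloor\sqrt{L\lambda}/12\rfloor=\Theta(k^{1/4}).$$
For large $k$ we have $J\le\alpha\le\lambda$. Let $\psi$ be the odd $L$-periodic function on $\mathbb Z$ with $\psi(x)=\lfloor\alpha/x\rfloor$ for $1\le x\le J$.

**The counts.** Choose $u\in\{1,\dots,L\}$ and signs $\delta,\omega$ uniformly and independently. We consider three variants: $\eta=1$, $\eta=-1$ and $\eta=\omega$. Put
$$e=-\delta u\lambda,\qquad g_0=\omega b,\qquad g_j=0,\qquad g_{L+j}=\eta\,\psi(u-j)\qquad(1\le j\le L).$$
The counts in $Q_0$ are $\lambda_0+e\pm g_0$. The counts in $Q_j$, for $j\ge1$, are $\lambda\pm g_j$. In both cases the plus sign is for $Y$.

**The covariance condition.** The counts have the right means. The three parts $e$, $g_0$ and $(g_{L+j})_j$ are mutually uncorrelated, because $\delta$ is an independent sign and $\mathbb E\,\psi(u-j)=0$. The covariance is the same in all three variants.

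Pass to the orthonormal basis of sums and differences of the two classes. The condition of Lemma 9 becomes
$$2\,\mathbb Ee^2\le(1-\rho)\lambda_0,\qquad2b^2\le(1-\rho)\lambda_0,\qquad2\operatorname{Cov}\big((g_{L+j})_j\big)\preceq(1-\rho)\lambda I.$$
The first inequality holds because $2e^2\le k/8$. The second holds by the definition of $b$.

For the third, use the classical bound $|\sum_{x=1}^J\sin(x\vartheta)/x|\le2$, valid for all real $\vartheta$. The circulant matrix $(\psi(u-j))_{u,j}$ has eigenvalues of modulus
$$\Big|2\sum_{x=1}^J\lfloor\alpha/x\rfloor\sin(x\vartheta)\Big|\le4\alpha+2J\le6\alpha.$$
Hence $2\operatorname{Cov}((g_{L+j})_j)\preceq(72\alpha^2/L)I\preceq(\lambda/2)I$.

So Lemma 9 applies with $\varepsilon=2d/\lambda=O(k^{-3/10})$. The second mixture component is the same for all three variants.

**The sample.** In the main component, cells $Q_0,\dots,Q_{L+\delta u}$ hold exactly $2\lfloor k/2\rfloor$ keys. Therefore, up to an error of $1/2$ when $k$ is odd,
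$$|Y\cap S|-k/2=\omega b+[\delta=1]\,\eta\,\Psi_u,$$
where
$$\Psi_u=\sum_{x=0}^{u-1}\psi(x)=\sum_{x=1}^{\min(u-1,\,L-u)}\lfloor\alpha/x\rfloor\ge0.$$
Averaging over $u$ gives $\mathbb E\Psi_u=\Omega(\alpha\log J)=\Omega(k^{1/4}\log k)$.

The values of $\mathbb E|Y\cap S|$ for $\eta=1$ and $\eta=-1$ differ by at least $(1-\varepsilon)\mathbb E\Psi_u-1$. So for one of these two hash functions, $|\mathbb E\hat\varphi-\varphi|=\Omega(k^{-3/4}\log k)$.

For $\eta=\omega$, using $\varepsilon b=O(k^{1/5})$,
$$\mathbb E\big||Y\cap S|-k/2\big|\ge(1-\varepsilon)\Big(b+\tfrac12\mathbb E\Psi_u-\tfrac12\Big)\ge\frac{\sqrt k}2+\Omega(k^{1/4}\log k).$$
Dividing by $k$ proves (c). ∎
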